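\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\T}{\mathcal{T}}

\newtheorem{THM}{Theorem}
\newtheorem{COR}[THM]{Corollary}
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{PRP}[THM]{Proposition}
\newtheorem{EXA}{Example}

\title[A short proof of ballisticity]{A short proof of ballisticity and\\
the invariance principle for random walk\\
in non-elliptic random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Holmes and Salisbury showed that a random walk in an i.i.d.~environment on
$\Z^d$ is ballistic, and satisfies an annealed invariance principle, if the
sites it can reach lie in a cone and its range grows fast enough. We give a
short, self-contained proof. It rests on a single inequality, obtained by
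testing for regeneration at levels that are fixed in advance. Directional
transience is not needed as an input, the two standing conditions of the
original theorem are dropped, and polynomial tail bounds suffice.
\end{abstract}

\maketitle

\section{Introduction}

Much of the theory of random walk in i.i.d.~random environment (RWRE) on
$\Z^d$ assumes \emph{ellipticity}, meaning that no nearest-neighbour step is
ever forbidden (see \cite{Zeit04} for a survey). When steps can be forbidden,
the geometry of the set of accessible sites becomes a tool for studying the
walk. The following model is the one to keep in mind.

\begin{EXA}[orthant model]
\label{exa:orthant}
Independently for each $x\in\Z^d$, allow the steps $e_1,\dots,e_d$ out of $x$
with probability $p$, and otherwise allow the steps $-e_1,\dots,-e_d$. The
walker picks each of its moves uniformly from the $d$ that are allowed.
\end{EXA}

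Holmes and Salisbury \cite{HS17} found a criterion for ballisticity and an
invariance principle that is suited to such models (Theorem \ref{thm:main}
below). When $d=2$ they verified it for Example \ref{exa:orthant} for all $p$
above the critical point of oriented site percolation on the triangular
lattice. Beekenkamp \cite{Bee21} later obtained ballisticity in every
dimension, for $p$ above the threshold at which the accessible sites fit in a
cone. The velocity is now known to be deterministic for all $p$ \cite{HS26}.

The proof of the criterion in \cite{HS17} takes directional transience and a
regeneration structure from \cite{HS14}. It then estimates a recursive search
for the first regeneration time, in which each attempt starts from a level
determined by the failure of the previous one.

Our proof needs neither transience nor the search. Suppose that the walk cannot
backtrack by more than $m$, and mark $m$ levels, spaced $2m$ apart. On first
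reaching each level the walk has a fixed chance to regenerate, and the outcome
is known by the time it has climbed a further $2m$. So it is exponentially
unlikely to pass all the levels without regenerating. But a walk confined to a
cone must pass them all once it has visited more than a constant times $m^{2d}$
sites. We prove everything that we need about RWRE, and quote only classical
limit theorems for sums of i.i.d.~variables.

\subsection{The model and main results}
\label{sec:model}

We mostly use the notation of \cite{HS17}. Let $d\ge2$, and write $o$ for the
origin and $\|\cdot\|$ for the Euclidean norm. An environment
$\omega=(\omega_x)_{x\in\Z^d}$ assigns to each site a probability measure on
$\mc{E}=\{\pm e_1,\dots,\pm e_d\}$. Under $\nu$ the $\omega_x$ are i.i.d. The
quenched law $\mP_\omega$ is that of the Markov chain $X$ which starts at $o$
and steps from $x$ to $x+e$ with probability $\omega_x(e)$. The annealed law
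$P$, with expectation $E$, is the joint law of $\omega$ and $X$.

The \emph{forward cluster} $\mc{C}_x$ consists of $x$ and all sites that can be
reached from $x$ by steps of positive probability. Thus almost surely
$X_i\in\mc{C}_{X_k}$ whenever $i\ge k$. Let $R_n=|\{X_0,\dots,X_n\}|$. Fix
$\ell\in\R^d\setminus\{o\}$ and $\kappa>0$, and put
\[
\mc{K}=\{u\in\R^d:u\cdot\ell\ge\kappa\|u\|\},\qquad
\psi(m)=\nu(\mc{C}_o\not\subset-m\ell+\mc{K}).
\]

\begin{THM}[{\cite[Theorem 1]{HS17}}]
\label{thm:main}
Suppose that the following hold for some $\alpha,\beta>0$.
\begin{itemize}
\item[(a)] There are $C_1,\gamma_1>0$ with
$\psi(m)\le C_1e^{-\gamma_1m^\beta}$ for all $m\in\N$.
\item[(b)] For each $C>0$ there are $C_2,\gamma_2>0$ with
$P(R_n\le Cn^\alpha)\le C_2e^{-\gamma_2n^\beta}$ for all $n\in\N$.
\end{itemize}
Then $X_n/n\to v$, $P$-almost surely, for a deterministic $v$ with
$v\cdot\ell>0$. Furthermore, under $P$,
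\[
\Big(\frac{X_{\lfloor nt\rfloor}-vnt}{\sqrt n}\Big)_{t\ge0}
\Rightarrow(B_t)_{t\ge0}\qquad\text{as }n\to\infty,
\]
where $B$ is a Brownian motion in $\R^d$ with a deterministic non-negative
definite covariance matrix $\Sigma$.
\end{THM}

The statement in \cite{HS17} also imposes two conditions on the support of
$\omega_o$ (Conditions 1 and 2 there), which make the range infinite and the
walk genuinely $d$-dimensional. We use neither, and have omitted them.

Define the \emph{height} of $x$ to be $h(x)=x\cdot\ell/\|\ell\|^2$, so that
$h(\ell)=1$, and let $H_n=h(X_n)$. A time $n\ge1$ is a \emph{record} if
$H_i<H_n$ for all $i<n$. It is \emph{undercut} at time $i>n$ if $H_i<H_n$. A
record that is never undercut is a \emph{regeneration time}. Let $\T$ be the
first regeneration time ($\T=\infty$ if there is none), and let
\[
q=P(H_i\ge0\text{ for all }i).
\]
The inequality behind Theorem \ref{thm:main} is the following.

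\begin{PRP}
\label{prp:tail}
Assume that $\psi(m)<1$ for at least one $m\in\N$. Then $q>0$, and there is a
$c=c(d,\kappa,\ell)>0$ such that for all $n\in\N$ and all integers
$m\ge1/\|\ell\|$,
\begin{equation}
\label{eqn:tail}
P(\T>n)\le cm^{2d}\psi(m)+P(R_n\le cm^{2d})+(1-q)^m.
\end{equation}
\end{PRP}

Since only a second moment of $\T$ is required, \eqref{eqn:tail} also allows
weaker hypotheses.

\begin{COR}
\label{cor:poly}
The conclusions of Theorem \ref{thm:main} hold if $\psi(m)=O(m^{-r})$ and
$P(R_n\le n^\alpha)=O(n^{-s})$ for some $\alpha>0$, $r>2d+4d/\alpha$ and $s>2$.
\end{COR}

Section \ref{sec:ball} proves the standard facts about regeneration that we
need. Section \ref{sec:proof_main} deduces Theorem \ref{thm:main} and Corollary
\ref{cor:poly} from Proposition \ref{prp:tail}, which is proved in Section
\ref{sec:proof_tail}. Section \ref{sec:compare} compares the argument with
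earlier ones and records the sources of its ideas.

\section{Regeneration and Ballisticity}
\label{sec:ball}

All paths are nearest-neighbour paths starting at $o$. Write
$X_{[0,n]}=(X_0,\dots,X_n)$ and $\theta_nX=(X_{n+i}-X_n)_{i\ge0}$. Let $U$ be
the set of infinite paths whose height is never negative, so that
$q=P(X\in U)$. Independence of the environment enters only through the next
lemma.

\begin{LEM}
\label{lem:product}
Let $w=(w_0,\dots,w_n)$ be a path with $h(w_i)<h(w_n)$ for all $i<n$. Then for
every measurable $A\subset U$,
\[
P(X_{[0,n]}=w,\ \theta_nX\in A)=P(X_{[0,n]}=w)\,P(X\in A).
\]
\end{LEM}

\begin{proof}
By the Markov property, the quenched probability of the event on the left is
$\mP_\omega(X_{[0,n]}=w)\,\mP_{\omega'}(X\in A)$, where
$\omega'_x=\omega_{w_n+x}$. The first factor is a function of the $\omega_x$
with $h(x)<h(w_n)$. Since $A\subset U$, the second factor can be computed from
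the walk stopped on entering $\{h<0\}$, so it is a function of the $\omega_x$
with $h(x)\ge h(w_n)$. The two factors are therefore independent under $\nu$,
and $\omega'$ has law $\nu$.
\end{proof}

When $q>0$, let $P_0=P(\,\cdot\mid X\in U)$, with expectation $E_0$.

\begin{LEM}
\label{lem:iid}
Assume that $q>0$ and $P(\T<\infty)=1$. Then $P$-almost surely there are
infinitely many regeneration times $\T=\T_1<\T_2<\cdots$. The pairs
$(\T_{k+1}-\T_k,\,X_{\T_{k+1}}-X_{\T_k})$, $k\ge1$, are i.i.d., with the law of
$(\T,X_\T)$ under $P_0$.
\end{LEM}

\begin{proof}
Call a path of length $n\ge1$ \emph{irreducible} if $n$ is one of its records
and all its earlier records are undercut by time $n$. After a regeneration time
no earlier record can be undercut. Hence $\T=n$ if and only if $X_{[0,n]}$ is
irreducible and $\theta_nX\in U$. For irreducible $w$ of length $n$ and any
measurable set $A$ of paths, Lemma \ref{lem:product} applied to $A\cap U$ gives
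\[
P(X_{[0,\T]}=w,\ \theta_\T X\in A)=q\,P(X_{[0,n]}=w)\,P_0(X\in A).
\]
So under $P$, the path $\theta_\T X$ is independent of $X_{[0,\T]}$ and is
distributed as $X$ under $P_0$. The same holds under $P_0$, because the event
$\{X\in U\}$ is determined by $X_{[0,\T]}$. Finally, since $\T$ is a record,
the later regeneration times of $X$ are exactly those of $\theta_\T X$, shifted
by $\T$. The lemma follows by iteration.
\end{proof}

\begin{LEM}
\label{lem:criterion}
If $q>0$ and $E[\T^2]<\infty$, then the conclusions of Theorem \ref{thm:main}
hold.
\end{LEM}

\begin{proof}
We have $E_0[\T^2]\le E[\T^2]/q<\infty$. Put $a=E_0[\T]$ and $v=E_0[X_\T]/a$.
Then $\|v\|\le1$, and $v\cdot\ell>0$ because $H_\T>0$. Let
\[
\tau_k=\T_{k+1}-\T_k,\qquad Y_k=X_{\T_{k+1}}-X_{\T_k}-v\tau_k,\qquad
S_k=Y_1+\dots+Y_k,
\]
with $S_0=o$. By Lemma \ref{lem:iid} the $Y_k$ are i.i.d., centred and square
integrable. For real $s\ge0$ let $N(s)=\#\{k\ge1:\T_{k+1}\le s\}$. Then
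$N(s)\le s$, and $N(s)/s\to1/a$ almost surely by the strong law.

The sum $S_{N(s)}$ accounts for all of the time interval $[0,s]$, except for a
part of length at most $\T_1$ and a part of length at most $\tau_{N(s)+1}$.
Since the steps have length one,
\[
\sup_{s\le n}\big\|X_{\lfloor s\rfloor}-vs-S_{N(s)}\big\|
\le2\T_1+2\max_{k\le n+1}\tau_k.
\]
The right side is almost surely $o(\sqrt n)$, by the Borel--Cantelli lemma and
$E[\tau_1^2]<\infty$. As $S_k/k\to o$ almost surely, we get $X_n/n\to v$.

By Donsker's theorem, $(S_{\lfloor nt\rfloor}/\sqrt n)_{t\ge0}$ converges weakly
to a Brownian motion $W$ with covariance $E[Y_1Y_1^\top]$. The time changes
$N(nt)/n$ converge almost surely to $t/a$, locally uniformly in $t$. Because
this limit is deterministic and $W$ is continuous, the compositions converge
too (see \cite[Section 14]{Bil99}):
$(S_{N(nt)}/\sqrt n)_{t\ge0}\Rightarrow(W_{t/a})_{t\ge0}$. Together with the
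displayed bound, this is the invariance principle with
$\Sigma=E[Y_1Y_1^\top]/a$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
\label{sec:proof_main}

Hypothesis (a) lets us apply Proposition \ref{prp:tail}, so $q>0$. For large
$n$, take $m=\lfloor(n^\alpha/c)^{1/(2d)}\rfloor$ in \eqref{eqn:tail}. Then
\begin{equation}
\label{eqn:chosen}
P(\T>n)\le n^\alpha\psi(m)+P(R_n\le n^\alpha)+(1-q)^m.
\end{equation}
By (a) and (b), each term decays faster than every power of $n$. Thus
$E[\T^2]<\infty$, and Lemma \ref{lem:criterion} completes the proof. \qed

\medskip

Under the hypotheses of Corollary \ref{cor:poly}, the first two terms in
\eqref{eqn:chosen} are $O(n^{\alpha-\alpha r/(2d)})$ and $O(n^{-s})$. Both
exponents are less than $-2$, so the same proof applies.

\section{Proof of Proposition \ref{prp:tail}}
\label{sec:proof_tail}

Call a site $x$ \emph{$m$-good} if $\mc{C}_x\subset x-m\ell+\mc{K}$. By
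translation invariance this has probability $1-\psi(m)$. With
$\lambda=\|\ell\|^2/\kappa$, every $u\in\mc{K}$ satisfies
$\|u\|\le\lambda h(u)$, and in particular $h(u)\ge0$. Consequently,
\begin{align}
&\text{if $x$ is $m$-good, then $h(y)\ge h(x)-m$ for all $y\in\mc{C}_x$;}
\label{eqn:back}\\
&\text{if $o$ is $m$-good, then $\|y\|\le m\|\ell\|+\lambda(h(y)+m)$ for all
$y\in\mc{C}_o$.}
\label{eqn:width}
\end{align}

We first show that $q>0$. For some $m$, the origin is $m$-good with positive
probability. In that case \eqref{eqn:width} shows that $\mc{C}_o$ has only
finitely many sites of height at most $0$, so it has a lowest site $x$. Since
$\mc{C}_x\subset\mc{C}_o$, this $x$ is also a lowest site of $\mc{C}_x$. By
countability of $\Z^d$ and translation invariance, there is then positive
probability that $o$ is a lowest site of $\mc{C}_o$. In such an environment the
walk never has negative height, so $q>0$.

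Now fix an integer $m\ge1/\|\ell\|$, and for $j\ge1$ let
\[
T_j=\inf\{i:H_i\ge2jm\}.
\]
A step changes the height by at most $m$. So if $T_j$ is finite, it is a record
and
\begin{equation}
\label{eqn:levels}
2jm\le H_{T_j}<(2j+1)m.
\end{equation}
Let $F_j$ be the event that $T_{j+1}<\infty$ and the record $T_j$ is undercut
before time $T_{j+1}$. On $\{T_j<\infty\}$, the path $X_{[0,T_j]}$ determines
which of $F_1,\dots,F_{j-1}$ occur. Given this path, Lemma \ref{lem:product}
with $A=U$ says that with probability $q$ the record $T_j$ is never undercut,
in which case $F_j$ does not occur. Since $F_j\subset\{T_j<\infty\}$, induction
gives
\begin{equation}
\label{eqn:trials}
P(F_1\cap\dots\cap F_m)\le(1-q)^m.
\end{equation}

Let $\Lambda=\{x\in\Z^d:\|x\|\le(\|\ell\|+6\lambda)m^2\}$, so that
$|\Lambda|\le cm^{2d}$ for some $c=c(d,\kappa,\ell)$. Let $G$ be the event that
every site of $\Lambda$ is $m$-good. Then $P(G^c)\le cm^{2d}\psi(m)$. In view of
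\eqref{eqn:trials}, inequality \eqref{eqn:tail} will follow once we check that,
up to a null set,
\[
G\cap\{R_n>|\Lambda|\}\cap\{\T>n\}\subset F_1\cap\dots\cap F_m.
\]

Assume that the event on the left occurs. For all $i\le T_{m+1}$ we have
$H_i<(2m+3)m\le5m^2$, and so $X_i\in\Lambda$ by \eqref{eqn:width}. Since
$R_n>|\Lambda|$, it follows that $T_{m+1}<n$. Let $1\le j\le m$. The site
$X_{T_{j+1}}$ belongs to $\Lambda$ and is therefore $m$-good. By
\eqref{eqn:back} and \eqref{eqn:levels},
\[
H_i\ge H_{T_{j+1}}-m\ge(2j+1)m>H_{T_j}\qquad\text{for all }i\ge T_{j+1}.
\]
On the other hand $T_j<n<\T$, so the record $T_j$ is undercut at some time. By
the display, that time comes before $T_{j+1}$. Hence $F_j$ occurs. \qed

\section{Comparison with earlier arguments}
\label{sec:compare}

The only earlier proof of Theorem \ref{thm:main} known to us is that of
\cite[Sections 2 and 3]{HS17}. It uses \cite[Theorem 2.7]{HS14} to show that
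$X_n\cdot\ell\to\infty$, which guarantees that a failed attempt to regenerate is
followed by another. The first regeneration time is then built from three
interlocking sequences: the starting times of the attempts, their failure
times, and the maximal heights reached. Its tail is split into four terms,
using three auxiliary exponents, and the random height consumed by each failure
has to be estimated. The renewal property is quoted from \cite{HS14}, and the
passage to the invariance principle from \cite{Sz00}.

In Section \ref{sec:proof_tail} each attempt is given the same height $2m$ in
advance, so there is no recursion and there are no random increments to sum.
The one set $\Lambda$ serves both for the union bound and for turning range
into height. If the walk fails to reach the levels, this is charged to the
terms involving $\psi$ and $R_n$ in \eqref{eqn:tail}. Thus the existence of
$\T$ and its tail come from the same estimate, and transience is a consequence.

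Several ingredients come from earlier work. Regeneration times for RWRE are due
to Kesten \cite{K77} and to Sznitman and Zerner \cite{SZ99}, and Lemma
\ref{lem:criterion} is Sznitman's argument \cite{Sz00}. Enumerating irreducible
paths, as in Lemma \ref{lem:iid}, goes back to Kesten's work on self-avoiding
walks \cite{K63}. For RWRE, Lemmas \ref{lem:product} and \ref{lem:iid} appear in
essentially this form in \cite[Section 2.1]{OAI26}. Our proof that $q>0$
applies to the forward cluster a familiar argument, also given there, about the
lowest point of a transient path. The main result announced in \cite{OAI26},
that directional transience implies ballisticity, assumes uniform ellipticity.
It does not overlap with Theorem \ref{thm:main}, since hypothesis (a) excludes
ellipticity.

Lower bounds on the range were used to control regeneration times of excited
random walks in \cite{BR07,MPRV}. Combining them with a union bound over sites
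whose forward cluster leaves its cone is the idea of \cite{HS17}. The closest
relative of \eqref{eqn:trials} that we know is in the work of Hil\'ario et
al.~\cite[Section 4]{HHSST} on a dynamic random environment. They show that
records passing a local test are frequent, and that outside a rare global event
such a record bounds the regeneration time. What we add is that, under the cone
hypothesis, a test at equally spaced levels gives \eqref{eqn:tail} directly,
with no prior knowledge of transience.

\end{document}
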